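\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title{The projective lifting problem is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

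\begin{abstract}
We show that no algorithm decides whether a projective variety over $\overline{\FF}_p$ is the reduction of a projective scheme in characteristic zero. This holds for every prime $p$ and in every dimension $d\geq 4$. The varieties we use are obtained from smooth rational varieties by identifying curves.
\end{abstract}

\maketitle
\tableofcontents
\renewcommand{\labelenumi}{(\roman{enumi})}

\section*{Introduction}

Let $k$ be an algebraic closure of $\FF_p$, with ring of Witt vectors $W$, and let $X$ be a projective variety over $k$. A \emph{projective lifting} of $X$ consists of a discrete valuation ring $R$ of characteristic zero whose residue field $k'$ contains $k$, a flat projective $R$-scheme $\cX$, and an isomorphism $\cX\otimes_Rk'\simeq X\otimes_kk'$. Serre \cite{Serre} discovered that such liftings need not exist. Many other obstructed varieties have been found since, for example by Vakil \cite{Vakil}, Liedtke and Satriano \cite{LS}, Achinger and Zdanowicz \cite{AZ}, and van Dobben de Bruyn \cite{vDdB}, but no general criterion has emerged. This paper examines whether there can be one.

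If an embedding $X\subset\PP^N$ is required to lift as well, one only has to test whether a point of a Hilbert scheme lies in the closure of the fiber in characteristic zero, and elimination theory does this. In general, however, infinitely many polarizations must be taken into account. This raises three questions:
\begin{enumerate}
\item Can one decide from equations for $X$ whether a projective lifting exists?
\item Is there a computable bound for the smallest degree of a polarization that lifts?
\item Does it help to know in advance that $X$ lifts to a flat proper scheme over $W$?
\end{enumerate}
We answer all three in the negative, by translating Diophantine equations into lifting problems. Our main result is:

\begin{maintheorem}
Fix a prime $p$ and an integer $d\geq 4$. From a polynomial $P\in\ZZ[x_1,\ldots,x_s]$ one can compute equations for an integral projective $d$-fold $X_P$ over $k$ such that the following are equivalent:
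\begin{enumerate}
\item the polynomial $P$ has a zero in positive integers;
\item the variety $X_P$ has a projective lifting over $W$;
\item the variety $X_P$ has a projective lifting.
\end{enumerate}
For every $P$, the variety $X_P$ is the closed fiber of a flat proper $W$-scheme, its singular locus is a curve, and its normalization is smooth and rational.
\end{maintheorem}

Combined with the negative solution of Hilbert's Tenth Problem by Davis, Putnam, Robinson \cite{DPR} and Matiyasevich \cite{Mat}, this gives:

\begin{maintheorem}
For every prime $p$ and every $d\geq 4$, there is no algorithm that decides whether an integral projective $d$-fold over $k$ has a projective lifting.
\end{maintheorem}

Vakil's theorem says that deformation spaces can have arbitrary singularities of finite type over $\ZZ$. Our result is of a different nature, because one can decide whether such a singularity has a branch in characteristic zero. Other decision problems in algebraic geometry are surveyed by Poonen \cite{Poonen}. We stress two limitations. Our varieties are not normal, and we do not settle the problem for normal or smooth varieties. Moreover, it is essential for our construction that the liftings be projective.

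The proof rests on a curve $Z$ of arithmetic genus four with $\Pic^0_Z=\GG_a^2\times\GG_m^2$. We identify two copies of $Z$ in a smooth variety. An ample sheaf has a power that descends precisely when a certain class in $\Pic(Z)$ has finite order. Over $k$ this is only a condition on degrees. In characteristic zero, the additive part forces the gluing parameters to be ratios of intersection numbers, and the multiplicative part imposes a relation in which other intersection numbers occur as exponents. Such relations suffice to define the integers and their multiplication.

The individual ingredients have classical origins. Nonprojective schemes arising from line bundles on singular curves go back to Horrocks \cite{Horrocks}; compare \cite{Hartshorne}, Exercises II.7.13 and III.5.9, where the second also shows the difference between characteristic zero and $p$. Controlling deformations by incidences of points and lines is an idea of Mn\"ev \cite{Mnev}, which was applied to liftings in \cite{Vakil} and \cite{AZ}. The depth argument that lifts the normalization is due to Schlessinger \cite{Schlessinger}. That exponentiation singles out the integers among the rationals is also known, compare Prunescu \cite{Prunescu}.

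\medskip
Here is the plan of the paper. In Section \ref{power} we replace polynomial equations by homogeneous exponential ones. In Section \ref{curve} we determine the automorphisms and the principal divisors of $Z$. In Section \ref{frames} we surround $Z$ by a configuration of points and lines, describe its liftings, and recover the exponential equations in the Picard group. In Section \ref{pinched} we show that a lifting of a pinched variety induces a lifting of the pinching data. In Section \ref{construction} we construct the varieties, and in Section \ref{solutions} we prove the theorems.

\section{Power equations}
\label{power}

The ample sheaves on a variety are stable under taking powers, so we need equations whose solutions are stable under taking multiples. By a \emph{system} we mean a finite set of unknowns, together with finitely many homogeneous linear equations with integer coefficients and finitely many \emph{power equations}
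\begin{equation}
\label{power equation}
(\alpha/\alpha')^m=(\beta/\beta')^n.
\end{equation}
Here $\alpha,\alpha',\beta,\beta',m,n$ are among the unknowns, and need not be distinct. A \emph{solution} always consists of positive integers. We call it \emph{adapted} if the bases $\alpha/\alpha'$ and $\beta/\beta'$ of all power equations lie in $1+p\ZZ$. The system is \emph{admissible} if its linear equations alone have a solution.

\begin{proposition}
\label{reduction}
From $P\in\ZZ[x_1,\ldots,x_s]$ one can compute an admissible system for which the following are equivalent:
\begin{enumerate}
\item $P$ has a zero in positive integers;
\item the system has an adapted solution;
\item the system has a solution.
\end{enumerate}
\end{proposition}

\proof
Write $P$ as the difference of two nonzero polynomials with nonnegative coefficients. Set $x_0=1$, and extend $x_0,\ldots,x_s$ to a list $x_0,\ldots,x_M$ of polynomials in which each new entry has the form
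$$
x_h=x_i+x_j\quad\text{or}\quad x_h=x_ix_j,\qquad i,j<h,
$$
such that $P=x_g-x_{g'}$ for two indices $g,g'$. Choose a prime $\ell\equiv 1$ modulo $p$. The unknowns are $u_i$ and $u_i^*$ for $0\leq i\leq M$. The linear equations are $u_0^*=\ell u_0$, and $u_h=u_i+u_j$ for each addition in the list. They can be solved recursively in positive integers. The power equations are
\begin{align*}
(u_i^*/u_0)^{u_0}&=(u_0^*/u_0)^{u_i}&&\text{for $1\leq i\leq M$,}\\
(u_h^*/u_0)^{u_0}&=(u_i^*/u_0)^{u_j}&&\text{for each multiplication $x_h=x_ix_j$,}\\
(u_g^*/u_0)^{u_0}&=(u_{g'}^*/u_0)^{u_0}.
\end{align*}
A zero of $P$ in positive integers gives the adapted solution $u_i=x_i$, $u_i^*=\ell^{x_i}$.

Conversely, take any solution and set $x_i=u_i/u_0$. The first group of equations says that $u_i^*/u_0=\ell^{x_i}$. So $x_i$ is the $\ell$-adic valuation of a rational number, hence a positive integer. The remaining equations then express that the $x_i$ obey the additions and multiplications of the list, and that $x_g=x_{g'}$.
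\qed

\section{A curve of genus four}
\label{curve}

Let $e,e',f_1,f_2$ be the standard basis of $\ZZ^4$, with dual coordinates $z,z',z_1,z_2$, and set $f_3=-f_1-f_2$. Consider the complete intersection
$$
Z:\quad zz'=0,\qquad z_1z_2(z_1-z_2)=0
$$
in $\PP^3$. It is flat over $\ZZ$, and we use the same letter for its base changes. In this section we work over a field $K$. Then $Z$ is a connected reduced curve of degree six with $\chi(\O_Z)=-3$. Its components are the lines
$$
A_i=\{[e+tf_i]\}\quad\text{and}\quad B_i=\{[e'+tf_i]\},\qquad i=1,2,3,
$$
each of which comes with a coordinate $t$. The lines $A_i$ form an ordinary plane triple point at $[e]$, and the $B_i$ do the same at $[e']$. The only other singularities are the nodes $[f_i]$, where $A_i$ meets $B_i$.

For units $y,y'$, the linear map $e\mapsto y^{-1}e$, $e'\mapsto y'^{-1}e'$, $f_i\mapsto f_i$ induces an automorphism $\sigma_{y,y'}$ of $Z$. It acts by $t\mapsto yt$ on each $A_i$ and by $t\mapsto y't$ on each $B_i$, and it preserves the class of $\O_Z(1)$.

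\begin{proposition}
\label{automorphisms}
Every $K$-automorphism of $Z$ that maps each component to itself is of the form $\sigma_{y,y'}$.
\end{proposition}

\proof
The automorphism fixes the singular points, so it acts on $A_i$ by $t\mapsto y_it$. The tangent space at $[e]$ is the plane spanned by the $f_i$, and $f_i$ is an eigenvector of the tangent map with eigenvalue $y_i$. Since $f_1+f_2+f_3=0$ is the only relation among these vectors, we get $y_1=y_2=y_3$. The same reasoning applies to the $B_i$. Finally, $Z$ is reduced, so the restrictions to the components determine the automorphism.
\qed

\medskip
Now let $D=\sum n_jx_j$ be a divisor supported at smooth rational points of $Z$, of degree zero on each component. Writing $t_j\in K^\times$ for the coordinate of $x_j$, we define
$$
s_A(D)=\sum_{x_j\in A_1\cup A_2\cup A_3}\frac{n_j}{t_j},\qquad
s_B(D)=\sum_{x_j\in B_1\cup B_2\cup B_3}\frac{n_j}{t_j},
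$$
and
$$
\mu_i(D)=\prod_{x_j\in A_i}t_j^{n_j}\cdot\prod_{x_j\in B_i}t_j^{-n_j}.
$$

\begin{proposition}
\label{principal}
The divisor $D$ is principal if and only if $s_A(D)=s_B(D)=0$ and $\mu_1(D)=\mu_2(D)=\mu_3(D)$.
\end{proposition}

\proof
Let $g_i$ be functions on the $A_i$ that are regular at $t=0$. If they come from the local ring of $Z$ at $[e]$, then
$$
g_1(0)=g_2(0)=g_3(0)\quad\text{and}\quad g_1'(0)+g_2'(0)+g_3'(0)=0.
$$
These three conditions are also sufficient, because the local ring of an ordinary plane triple point has colength three in its normalization.

The rational functions on $A_i$ with divisor $D|_{A_i}$ are
$$
g_i=\gamma_i\prod_{x_j\in A_i}(1-t/t_j)^{n_j},\qquad \gamma_i\in K^\times.
$$
They satisfy $g_i(0)=\gamma_i$ and $g_i'(0)=-\gamma_i\sum n_j/t_j$. Since the degree is zero, we also have $g_i(\infty)=\gamma_i\prod t_j^{-n_j}$. So the $g_i$ define a unit at $[e]$ exactly when the $\gamma_i$ have a common value $\gamma$ and $s_A(D)=0$. On the $B_i$ we likewise obtain a constant $\gamma'$ and the condition $s_B(D)=0$. The values at the node $[f_i]$ agree if and only if $\mu_i(D)=\gamma/\gamma'$.
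\qed

\medskip
Both $k$ and $k^\times$ are torsion groups. Hence:

\begin{corollary}
\label{torsion}
For $K=k$, the class of $D$ in $\Pic(Z)$ has finite order.
\end{corollary}

\section{Frames and their liftings}
\label{frames}

The curve $Z$ can be smoothed, which would destroy the additive part of its Picard group. We prevent this with auxiliary points and lines. Fix an integer $r\geq 7$ prime to $p$ and a primitive $r$-th root of unity $\zeta\in W$. In $\PP^3_W$ we mark the points
$$
a_{ij}=[e+\zeta^jf_i],\qquad b_{ij}=[e'+\zeta^jf_i],\qquad c_\epsilon=[\zeta^\epsilon e-e'],
$$
where $i=1,2,3$, $j\in\ZZ/r\ZZ$ and $\epsilon=0,1$. The three points $c_\epsilon$, $a_{ij}$, $b_{i,j+\epsilon}$ lie on a line $C_{ij\epsilon}$. A \emph{frame} is the image under an element of $\PGL_4(W)$ of the configuration formed by the marked points, the lines $A_i$, $B_i$, $C_{ij\epsilon}$, and the curve $Z$.

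The marked points remain distinct modulo $p$, and the lines acquire no further marked points. For $C_{ij\epsilon}$ this holds because the marked points in the plane $\langle e,e',f_i\rangle$ lie on the sides of its coordinate triangle, and $C_{ij\epsilon}$ meets each side once.

Let $R$ be a complete discrete valuation ring dominating $W$, with algebraically closed residue field $k'$ and field of fractions $K$. Let $\cV\ra\PP^3_R$ be the blowing-up of finitely many disjoint sections, with closed fiber $V$. Suppose that the reductions of these sections include the marked points of the reduction of a frame, and that no other one lies on a line of this reduction. The sections themselves are arbitrary.

\begin{proposition}
\label{frame lifting}
Suppose that the strict transform in $V$ of $Z$, and that of each line of the frame, is the closed fiber of a flat closed subscheme of $\cV$. Then there are a basis $e,e',f_1,f_2$ of $K^4$ and scalars $\lambda_1=1,\lambda_2,\lambda_3\in K^\times$ with the following properties:
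\begin{enumerate}
\item the generic fiber of the lifting of $Z$ maps isomorphically onto the curve of Section \ref{curve} formed with this basis, and its components specialize to the components of the same name;
\item the sections reducing to $a_{ij}$ and $b_{ij}$ have generic points $[e+\lambda_i\zeta^jf_i]$ and $[e'+\lambda_i\zeta^jf_i]$.
\end{enumerate}
\end{proposition}

\proof
Each of the given subschemes embeds into $\PP^3_R$, because this is true on the closed fiber. The degrees of the exceptional divisors on it are constant. So its generic fiber passes through all sections whose reductions lie on its closed fiber. In particular, the lines lift to lines with the same incidences. In this proof, $a_{ij}$, $b_{ij}$, $c_\epsilon$, $A_i$, $B_i$ denote the resulting points and lines in $\PP^3_K$.

The generic fiber $Z'$ of the lifting of $Z$ is a geometrically reduced and connected curve of degree six. It contains $r\geq 7$ points of $A_i$. If it did not contain $A_i$, a general plane through this line would meet it properly in at least seven points, which is impossible. The same goes for $B_i$. Hence $Z'$ is the union of these six lines.

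The plane $\Pi_i$ spanned by $A_i$ and $c_0$ contains the points $b_{ij}$, hence the line $B_i$, and then also $c_1$. The three planes $\Pi_i$ have distinct reductions, so any two of them meet in the line $T$ through $c_0$ and $c_1$. The points $A_i\cap T$ specialize to one triple point of $Z$, the points $B_i\cap T$ to the other, and the points $A_i\cap B_i$ to the nodes. The curve $Z'$ is smooth elsewhere.

Since $\chi(\O_{Z'})=-3$, the sheaf $\O_{Z'}$ has colength nine in its normalization. The nodes $A_i\cap B_i$ contribute three. The intersections among the $A_i$ lie on $T$. They contribute at most one if the $A_i$ are not concurrent, two if they are concurrent but not coplanar, and three if they are concurrent and coplanar. The same holds for the $B_i$. So both triples are concurrent and coplanar. Their planes have distinct reductions, and therefore the three nodes are collinear.

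Choose vectors $f_i$ representing the nodes, with $f_1+f_2+f_3=0$. Choose vectors $e,e'$ representing the triple points, with $c_0=[e-e']$. Looking at the reductions, we see that $e,e',f_1,f_2$ is a basis, and (i) holds. Write $a_{ij}=[e+t_{ij}f_i]$ and $c_1=[\xi e-e']$. The lines through $c_0$ give $b_{ij}=[e'+t_{ij}f_i]$, and those through $c_1$ give $t_{i,j+1}=\xi t_{ij}$. Thus $\xi^r=1$. Now $\xi$ is a cross ratio of the points $[e],[e'],c_0,c_1$, whose reductions are distinct. So $\xi$ has the same reduction as $\zeta$, and $\xi=\zeta$ because $p\nmid r$. Setting $\lambda_i=t_{i0}$ and rescaling the $f_i$ by a common factor, we obtain (ii).
\qed

\medskip
The parameters $\lambda_2,\lambda_3$ remain free, so we choose divisors for which they are irrelevant. Given integers $\alpha,\beta,m,n,w$, attach to the marked points of a frame the weights
\begin{equation}
\label{weights}
\begin{aligned}
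v(a_{1j})&=w+m-\alpha+r\alpha\delta_{j0},\\
v(b_{1j})&=w+n-\beta+r\beta\delta_{j0},\\
v(x)&=w\qquad\text{for all other marked points $x$,}
\end{aligned}
\end{equation}
where $\delta_{j0}$ equals $1$ for $j=0$ and vanishes otherwise. For $\lambda=(1,\lambda_2,\lambda_3)$, let $D_\lambda(\alpha,\beta)$ be the divisor on $Z$ having multiplicity $v(a_{ij})$ at $[e+\lambda_i\zeta^jf_i]$ and multiplicity $v(b_{ij})$ at $[e'+\lambda_i\zeta^jf_i]$. Its degree is $r(w+m)$ on $A_1$, it is $r(w+n)$ on $B_1$, and it is $rw$ on the other four lines. These degrees do not depend on $\alpha$ and $\beta$.

\begin{proposition}
\label{picard equation}
Let $\alpha,\alpha',\beta,\beta',m,n$ be positive integers and $y,y'\in K^\times$. Then
$$
D=\sigma_{y,y'}^*D_{\lambda'}(\alpha',\beta')-D_\lambda(\alpha,\beta)
$$
has finite order in $\Pic(Z_K)$ if and only if $y=\alpha/\alpha'$, $y'=\beta/\beta'$, and the power equation \eqref{power equation} holds.
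\end{proposition}

\proof
Pulling back along $\sigma_{y,y'}$ divides the coordinates on the $A_i$ by $y$, and those on the $B_i$ by $y'$. Using $\sum_j\zeta^{-j}=0$ and $\lambda_1=\lambda_1'=1$, we find
$$
s_A(D)=r(y\alpha'-\alpha)\quad\text{and}\quad s_B(D)=r(y'\beta'-\beta).
$$
For $i=2,3$ the degrees on $A_i$ and $B_i$ coincide, so $\lambda_i$ and $\lambda_i'$ cancel from $\mu_i(D)$. Up to roots of unity we thus have
$$
\mu_1(D)=y^{-r(w+m)}y'^{\,r(w+n)}\quad\text{and}\quad\mu_2(D)=\mu_3(D)=y^{-rw}y'^{\,rw}.
$$
The field $K$ has characteristic zero. By Proposition \ref{principal}, some positive multiple of $D$ is principal if and only if $y=\alpha/\alpha'$, $y'=\beta/\beta'$, and $y^m/y'^n$ is a root of unity. Under the first two conditions this quotient is a positive rational number, so it is a root of unity exactly when it equals one.
\qed

\section{Liftings of pinched varieties}
\label{pinched}

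Let $Y$ be a smooth projective scheme over a field or over $W$. Let $C,C'\subset Y$ be disjoint flat closed subschemes, and $\sigma:C\ra C'$ an isomorphism. Every finite subset of $Y$ or of $C$ lies in an affine open subset. According to Ferrand (\cite{Ferrand}, Th\'eor\`eme 5.4), there is a scheme $X$ obtained from $Y$ by identifying $C$ with $C'$ along $\sigma$. It comes with a finite surjection $\nu:Y\ra X$ and an exact sequence
$$
0\lra\O_X\lra\nu_*\O_Y\lra\O_C\lra 0,
$$
where the last map is the difference of the two restrictions. It follows that $X$ is proper and flat, and that its formation commutes with base change. An invertible sheaf $L$ on $Y$ descends to $X$ if $L|_C\simeq\sigma^*(L|_{C'})$ (\cite{Ferrand}, Th\'eor\`eme 2.2). If such an $L$ is ample, so is the descended sheaf, and $X$ is projective.

In the rest of this section, $R$ is a complete discrete valuation ring with uniformizer $\pi$ and algebraically closed residue field $k'$, and $Y$ is defined over $k'$.

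\begin{proposition}
\label{pinching lifts}
Suppose that $C$ and $C'$ have codimension at least three in $Y$, and let $\cX$ be a flat projective $R$-scheme with closed fiber $X$. Then there are flat projective $R$-schemes $\cY$ and $\cC$ with closed fibers $Y$ and $C$, a finite morphism $\cY\ra\cX$ extending $\nu$, and closed embeddings $\iota,\iota':\cC\ra\cY$ extending the inclusion and $\sigma$, whose compositions with $\cY\ra\cX$ are equal.
\end{proposition}

\proof
Let $j:U\ra X$ be the complement of $\nu(C)$, which is isomorphic to the complement of $C\cup C'$ in $Y$. Since $\O_Y$ has depth at least three along $C\cup C'$ and $\nu$ is finite, we have $j_*\O_U=\nu_*\O_Y$ and $R^1j_*\O_U=0$. Write $U_n$ for the open subscheme of $\cX\otimes R/\pi^n$ with underlying space $U$, and set $\cA_n=j_*\O_{U_n}$. Induction gives $R^1j_*\O_{U_n}=0$, so the sequences
$$
0\lra\cA_m\stackrel{\pi^n}{\lra}\cA_{m+n}\lra\cA_n\lra 0
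$$
are exact. Hence the $\cA_n$ form a compatible system of coherent algebras that are flat over $R/\pi^n$. By Grothendieck's Existence Theorem (\cite{EGA}, Th\'eor\`eme 5.1.4) they come from a coherent $\O_\cX$-algebra $\cA$, which is flat over $R$. Set $\cY=\Spec(\cA)$. The map $\O_\cX\ra\cA$ is injective modulo $\pi$, so its cokernel $\cQ$ is flat over $R$.

The scheme $Y\times_XY$ is the disjoint union of the diagonal, the graph of $\sigma$ and the graph of $\sigma^{-1}$. As $R$ is complete, this decomposition extends to the proper scheme $\cY\times_\cX\cY$. Let $\cC$ be the part whose closed fiber is the graph of $\sigma$. Its projections $\iota,\iota'$ to $\cY$ are closed embeddings, because they are so on the closed fiber.

We still have to see that $\cC$ is flat. At a closed point, let $S$ be the completed local ring of $\cX$, and $S_1,S_2$ those of the two branches of $\cY$. By Nakayama's Lemma the maps $S\ra S_i$ are surjective, say with kernels $I_i$. The completed local ring of $\cC$ is
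$$
S_1\otimes_SS_2=S/(I_1+I_2)\simeq\operatorname{coker}(S\ra S_1\times S_2).
$$
This is a completed stalk of $\cQ$, hence flat over $R$.
\qed

\medskip
For the smooth varieties we shall use, the liftings are well known:

\begin{lemma}
\label{blowup lifts}
Let $V$ be the blowing-up of $\PP^3_{k'}$ in a finite set $\Sigma$, and $Y=V\times\PP^b$. Every flat proper $R$-scheme with closed fiber $Y$ is isomorphic, as a lifting of $Y$, to $\cV\times\PP^b_R$, where $\cV$ is the blowing-up of $\PP^3_R$ along sections lifting $\Sigma$.
\end{lemma}

\proof
Write $\Theta$ for tangent sheaves. The K\"unneth formula and the Leray spectral sequence give
$$
H^1(Y,\Theta_Y)=H^1(V,\Theta_V)=H^1(\PP^3,\mathcal{I}_\Sigma\otimes\Theta_{\PP^3}).
$$
Since $H^1(\PP^3,\Theta_{\PP^3})=0$, the last group is a quotient of the sum of the tangent spaces at the points of $\Sigma$. So the family obtained by moving these points has a smooth base and a surjective Kodaira--Spencer map, and is therefore versal. This gives the desired isomorphism on formal completions. It is algebraic by \cite{EGA}, Th\'eor\`eme 5.4.1.
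\qed

\section{The variety attached to a system}
\label{construction}

Fix an admissible system and an integer $d\geq 4$. The unknowns of the system will become multiplicities of an ample sheaf on a blowing-up of $\PP^3_W$.

Choose two frames for each power equation, a point $x_u$ for each unknown $u$, and one more point $x_w$. Let $\Sigma_0$ be the set of all these points, including the marked points of the frames. We call a function $v:\Sigma_0\ra\ZZ$ \emph{compatible} if the following holds for the numbers $u=v(x_u)$ and $w=v(x_w)$:
\begin{enumerate}
\item they satisfy the linear equations of the system;
\item for each power equation \eqref{power equation}, the function $v$ is given by \eqref{weights} with parameters $\alpha,\beta,m,n,w$ on the first frame, and with parameters $\alpha',\beta',m,n,w$ on the second.
\end{enumerate}
Every solution of the linear equations gives a positive compatible function, by taking $w$ large. Compatibility amounts to finitely many homogeneous linear conditions, which we write in the form
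\begin{equation}
\label{relation}
v(x_1)+\ldots+v(x_g)=v(x_1')+\ldots+v(x'_{g'}).
\end{equation}
The points of $\Sigma_0$ occurring here may be repeated, and empty sums are allowed.

Next we add further lines and points. For each relation \eqref{relation}, take two new lines. On the first choose $g$ new points, regarded as copies of $x_1,\ldots,x_g$, and on the second choose $g'$ new points, regarded as copies of $x_1',\ldots,x'_{g'}$. Moreover, for each line of each frame take a new line, called its \emph{partner}, with one new point on it. Let $\Sigma\supset\Sigma_0$ be the set of all points. Since $k$ is infinite, we can move the frames, the single points and the new lines by general elements of $\PGL_4(W)$ so that the points of $\Sigma$ have distinct reductions and, modulo $p$, each line contains only the points prescribed for it.

Let $V_W\ra\PP^3_W$ be the blowing-up of $\Sigma$, with hyperplane class $H$ and exceptional planes $E_x$. We identify curves with their strict transforms, and form the following pairs of curves in $V_W$:
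\begin{itemize}
\item[(a)] a line in $E_x$ and a line in $E_{\tilde x}$, for each copy $\tilde x$ of a point $x$;
\item[(b)] the two lines belonging to a relation \eqref{relation};
\item[(c)] a line of a frame and its partner;
\item[(d)] the two copies of $Z$ belonging to a power equation.
\end{itemize}
Set $Y_W=V_W\times\PP^{d-3}_W$. Place each member of each pair into a fiber of $Y_W\ra\PP^{d-3}_W$ of its own, using $W$-valued points with distinct reductions. The curves are then pairwise disjoint, and have codimension $d-1\geq 3$. Let $C_W$ be the union of the first members and $C'_W$ the union of the second members.

For the pairs of type (a), (b), (c) we fix arbitrary isomorphisms. For a pair of type (d) we use $\sigma_{y,y'}$, with parameters $y,y'\in 1+pW$ that may depend on the pair. Pinching yields a flat proper $W$-scheme $X_W$. Its closed fiber $X$ is independent of the parameters. It is an integral $d$-fold whose singular locus is a curve, and its normalization is the closed fiber $Y$ of $Y_W$.

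The invertible sheaves on $Y_W$, and likewise on $Y$, are
$$
L(h,v,h')=\O\Big(hH-\sum_{x\in\Sigma}v(x)E_x\Big)\boxtimes\O(h')
$$
for integers $h,h'$ and functions $v:\Sigma\ra\ZZ$. If such a sheaf is ample, then $v$ is positive. Conversely, if $v$ and $h'$ are positive, it is ample for large $h$.

\begin{lemma}
\label{degrees}
If $L(h,v,h')$ has the same degree on both members of each pair of type {\rm (a)}, {\rm (b)}, {\rm (c)}, then $v|_{\Sigma_0}$ is compatible. Conversely, every positive compatible function extends to a positive function on $\Sigma$ for which these degrees agree, for all $h,h'$.
\end{lemma}

\proof
The degree on a line in $E_x$ is $v(x)$, and the degree on the strict transform of a line is $h$ minus the sum of the weights on it. So the pairs (a) demand that each copy has the weight of its original. The pairs (b) then demand the relations \eqref{relation}. A pair (c) demands that the weight of the new point is the sum of the weights on the line of the frame.
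\qed

\begin{proposition}
\label{projective}
The variety $X$ is projective, and equations for it can be computed from the system.
\end{proposition}

\proof
Since the system is admissible, we can find a positive compatible function. Extend it as in Lemma \ref{degrees}, and choose an ample $L=L(h,v,1)$. Its restrictions to the two members of a pair (a), (b) or (c) are isomorphic. For a pair (d), they differ by the class of $D_\lambda(\alpha',\beta')-D_\lambda(\alpha,\beta)$ with $\lambda=(1,1,1)$. This class has finite order by Corollary \ref{torsion}. So a power of $L$ descends, and $X$ is projective.

Only the reductions modulo $p$ of our choices enter into $X$. They involve finitely many elements of $k$ and can be found by searching. The proof of Proposition \ref{principal} makes the descent datum explicit. The sections of each power of the descended sheaf are the sections on $Y$ whose restrictions to $C$ and $C'$ correspond, so they can be computed by linear algebra. We try the powers in turn, test on affine charts whether they embed $X$, and then obtain the equations by elimination.
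\qed

\section{Liftings and solutions}
\label{solutions}

With the notation of Section \ref{construction}, we now compare the liftings of $X$ with the solutions of the system.

\begin{proposition}
\label{solution gives lifting}
If the system has an adapted solution, then $X$ has a projective lifting over $W$.
\end{proposition}

\proof
The solution gives a positive compatible function. Extend it as in Lemma \ref{degrees}, and choose an ample sheaf $L=L(h,v,1)$ on $Y_W$. For each pair (d) take the parameters $y=\alpha/\alpha'$ and $y'=\beta/\beta'$. They lie in $1+pW$ because the solution is adapted.

For such a pair, the two restrictions of $L$ differ by an invertible sheaf on $Z_W$ that has degree zero on every component of each fiber. By Proposition \ref{picard equation}, some positive power $N$ of it is trivial on the generic fiber. A generator of $H^0(Z_W,N)$ restricts to a nonzero section on the closed fiber. That fiber is connected and reduced, and all degrees are zero, so the section vanishes nowhere. Hence $N$ is trivial. For the remaining pairs the restrictions of $L$ have equal degree, and thus are isomorphic. So a power of $L$ descends to $X_W$, which is therefore projective.
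\qed

\begin{proposition}
\label{lifting gives solution}
If $X$ has a projective lifting, then the system has a solution.
\end{proposition}

\proof
Let $\cX$ be a projective lifting over $R$. After extending $R$, we may assume that it is complete with algebraically closed residue field $k'$. Then $k\subset k'$ lifts to a homomorphism $W\ra R$. Let $K$ be the field of fractions of $R$.

Proposition \ref{pinching lifts} provides $\cY\ra\cX$ and $\iota,\iota':\cC\ra\cY$, and $\cY=\cV\times\PP_R^{d-3}$ by Lemma \ref{blowup lifts}. An ample sheaf on $\cX$ pulls back to an ample sheaf $L$ on $\cY$ with
\begin{equation}
\label{matching}
\iota^*L\simeq\iota'^*L.
\end{equation}
In terms of the exceptional divisors of $\cV$ we have $L=L(h,v,h')$ with $v$ positive. Restricting \eqref{matching} to the closed fiber, we infer from Lemma \ref{degrees} that $v|_{\Sigma_0}$ is compatible. So the positive integers $u=v(x_u)$ satisfy the linear equations. We claim that they satisfy the power equations too.

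The connected components of $\cC$ correspond to the pairs. Each has a connected reduced closed fiber, so its ring of global sections is $R$. Its two maps to $\PP^{d-3}_R$ are constant on the closed fiber. They consequently factor through an affine chart, and hence through a section. Therefore $\iota$ and $\iota'$ embed each component into $\cV$. The pairs (c) and (d) now show that every frame satisfies the assumptions of Proposition \ref{frame lifting}.

Fix a power equation, and let $\cZ\subset\cC$ be the component belonging to its pair (d). Applying Proposition \ref{frame lifting} to the two frames, we get two identifications of $\cZ\otimes K$ with the standard curve $Z_K$, together with scalars $\lambda$ and $\lambda'$. The identifications match the components in the same way, because this is so on the closed fiber. By Proposition \ref{automorphisms} they differ by some $\sigma_{y,y'}$. Under the first one, $\iota^*L$ becomes $\O_Z(h)\otimes\O_Z(-D_\lambda(\alpha,\beta))$. Under the second one, $\iota'^*L$ becomes $\O_Z(h)\otimes\O_Z(-D_{\lambda'}(\alpha',\beta'))$. As $\sigma_{y,y'}$ preserves $\O_Z(1)$, the isomorphism \eqref{matching} implies that
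$$
\sigma_{y,y'}^*D_{\lambda'}(\alpha',\beta')-D_\lambda(\alpha,\beta)
$$
is principal. Proposition \ref{picard equation} gives $(\alpha/\alpha')^m=(\beta/\beta')^n$.
\qed

\medskip
Given a polynomial $P$, let $X_P$ be the variety attached to the system of Proposition \ref{reduction}. The first theorem of the introduction follows from Propositions \ref{reduction}, \ref{projective}, \ref{solution gives lifting} and \ref{lifting gives solution}. By the theorem of Davis, Putnam, Robinson and Matiyasevich (see \cite{Davis} for a complete account), no algorithm decides whether an integer polynomial has a zero in positive integers. This answers questions (i) and (iii):

\begin{theorem}
\label{undecidable}
For every prime $p$ and every $d\geq 4$, no algorithm decides whether an integral projective $d$-fold over $k$ has a projective lifting. This remains true if the input is restricted to closed fibers of flat proper $W$-schemes.
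\end{theorem}

Question (ii) is answered by the same varieties:

\begin{corollary}
There is no algorithm that assigns to each integral $d$-fold $X\subset\PP^N_k$ a number $B$ with the following property: if $X$ has a projective lifting, then it has one carrying an ample sheaf whose restriction $M$ to the closed fiber satisfies $(M\cdot\O_X(1)^{d-1})\leq B$.
\end{corollary}

\proof
Suppose there is one, and apply it to $X=X_P$. For an unknown $u$, take a line in $E_{x_u}$, placed in a fiber of $Y\ra\PP^{d-3}$ that contains none of the pinched curves. Let $\Gamma\subset X$ be its image, and let $q$ be the degree of $\Gamma$ in $\PP^N$, which can be computed. As a set, $\Gamma$ is an intersection of hypersurfaces of degree $q$. So it is a component of a proper intersection of $X$ with $d-1$ such hypersurfaces, and
$$
(M\cdot\Gamma)\leq q^{d-1}(M\cdot\O_X(1)^{d-1})\leq q^{d-1}B.
$$
The proof of Proposition \ref{lifting gives solution} shows that the numbers $(M\cdot\Gamma)$ form a solution of the system. A finite search would therefore decide whether the system has a solution, and thus whether $P$ has a zero in positive integers, a contradiction.
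\qed

\end{document}
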